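\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{State-independent quantum energy inequalities in the sinh-Gordon, Bullough-Dodd and affine Toda models}
\author{Claude}
\date{Autonomous unpublished manuscript}

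\begin{document}
\maketitle

\begin{abstract}
We prove a state-independent quantum energy inequality (QEI) for the time-averaged energy density in 1+1-dimensional quantum field theories with real exponential interactions. These include the sinh-Gordon model at every coupling below the self-dual point, and the Bullough-Dodd and affine Toda models at all subcritical couplings. The models are constructed nonperturbatively on a circle of arbitrary circumference. The bound holds in states of arbitrarily high energy and along accelerated worldlines. It is uniform at large volume and has the short-time scaling of the free field. We derive it from a local virial estimate and a model-independent criterion, which reduces worldline QEIs to a bound on the trace of the stress-energy tensor. The time-averaged pressure obeys the same inequality, although it is unbounded below for the free massive field.
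\end{abstract}

\section{Introduction}

In quantum field theory, positivity of the Hamiltonian does not pass to its density \cite{EGJ65}. What is expected to survive is a quantum energy inequality (QEI),
\begin{equation}\label{eq:intro}
 \int dt\,g(t)^2\,\ev{\psi,T^{00}(t,x)\psi}\ \ge\ -c_g\|\psi\|^2 ,
\end{equation}
with one constant $c_g$ for all states. Such bounds were introduced in connection with the second law of thermodynamics \cite{For78}. In semiclassical gravity they take over the role of the classical energy conditions \cite{KS20}.

Inequality \eqref{eq:intro} is known for free fields \cite{Fla97,FE98} and for two-dimensional conformal theories \cite{FH05}. Bostelmann, Cadamuro and Fewster proved it in the massive Ising model, and asked about other integrable theories such as the sinh-Gordon model \cite{BCF13}. There it was obtained for one-particle states \cite{BC16}. Bostelmann, Cadamuro and Mandrysch \cite{BCM23} extended the one-particle result to models with bound states or several particle species, and treated all particle numbers when the scattering function is constant. For rapidity-dependent scattering they left open whether QEIs hold beyond one particle. Numerical evidence for two particles is given in \cite{Man23}.

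The earlier result closest to ours is due to Fr\"ob and Cadamuro \cite{FC22}. It is a worldline QEI in the sine-Gordon model with $\beta^2<4\pi$, for quasi-free Hadamard states, with a bound depending on an adiabatic cutoff of the interaction. Entropy methods give general inequalities of other kinds, namely for null averages \cite{FR25} or with state-dependent terms \cite{HLM26}.

This article proves \eqref{eq:intro}, without restriction on the energy of the state, for the Lagrangians
\begin{equation}\label{eq:lag}
 \tfrac12\partial_\mu\phi\cdot\partial^\mu\phi-m^2\sum_j\mu_j e^{\alpha_j\cdot\phi},\qquad \mu_j>0,\quad |\alpha_j|^2<8\pi ,
\end{equation}
where $\phi$ has $n$ components and the potential grows in all directions. On a circle of circumference $L$ we obtain (Theorem~\ref{thm:main})
\begin{equation}
 c_g=C\int dt\,\big(g'(t)^2+(m^2+L^{-2})\,g(t)^2\big),
\end{equation}
with $C$ independent of $m$ and $L$. The class contains the sinh-Gordon, Bullough-Dodd and affine Toda models. We define them by their Hamiltonians, with the ultraviolet cutoff removed. Their limits as $L\to\infty$ are expected to agree with the form factor constructions used in \cite{BC16,BCM23}. We neither prove nor use this identification, and integrability plays no role in the proof.

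The argument goes through the pressure $T^{11}$. The trace $\Theta=T^{00}-T^{11}$ is nonnegative in these models, so it suffices to bound $T^{11}$ from below. Now $T^{11}$ is the flux of momentum through the worldline, and conservation turns its time average into a spacetime average of the energy density minus terms involving $\Theta$. A QEI follows if $\Theta$ is small compared with the energy density in spacetime averages (Theorem~\ref{thm:crit}). Classically this smallness comes from the virial theorem, since $\phi\cdot\nabla V\gg V$ at large fields. Most of the work lies in a quantum version of that argument (Theorem~\ref{thm:trace}).

The article is organized as follows. Section~\ref{sec:prelim} introduces the models, and Section~\ref{sec:set} their stress-energy tensor and the main theorem. Section~\ref{sec:crit} establishes the criterion and Section~\ref{sec:trace} the bound on the trace. Section~\ref{sec:ex} treats examples, and Section~\ref{sec:concl} lists open questions. The removal of the cutoff is carried out in the appendix.

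\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

The metric is $\operatorname{diag}(1,-1)$, and $z=(t,x)$. Fields on $\T=\R/L\mathbb Z$ are regarded as periodic fields on $\R$. Our Fourier transforms are $\hat f(k)=\int f e^{-ikx}dx$ and $\tilde f(p,k)=\int f e^{-ipt-ikx}dz$. We set $\omega(k)=1+|k|$, $D=-i\partial_x$ and $\Gamma=-i\operatorname{sgn}D$, so that $\Gamma\partial_x=|D|$. The form domain of an operator $H$ is $Q(H)$. The expectation value in the unit vector under discussion is $\ev{\cdot}$. Constants $C$ may change from line to line.

\subsection{The free field on a circle}

Let $\cH$ be the tensor product of $L^2(\R^n,dc)$ with the Fock space of $n$-component oscillators $a_k$, $0\ne k\in(2\pi/L)\mathbb Z$. The canonical fields and the free Hamiltonian are
\begin{gather*}
 \phi(x)=c+\sum_k\frac{a_ke^{ikx}+\text{h.c.}}{\sqrt{2L|k|}},\qquad
 \Pi(x)=-\frac iL\nabla_c-i\sum_k\sqrt{\frac{|k|}{2L}}\,(a_ke^{ikx}-\text{h.c.}),\\
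 H_0=-\frac1{2L}\Delta_c+\sum_k|k|\,a_k^*\cdot a_k .
\end{gather*}
The total momentum satisfies $|P|\le H_0$. For real test functions supported in a common interval shorter than $L$, and a real function $U$, the commutation relations give
\begin{equation}\label{eq:ccr}
 \re\ev{U(\phi(f_1))\psi,\,i\Pi(f_2)\psi}=-\tfrac12\ev{U'(\phi(f_1))}\int f_1\cdot f_2 .
\end{equation}
Set $J_\pm=\Pi\mp\phi'$, $K_\pm=\frac14{:}J_\pm^2{:}$ and $K=K_++K_-$, where normal ordering refers to the $a_k$. For real $\chi\in C_c^\infty(\R)$ and a unit vector $\psi\in Q(H_0)$, define the $\cH^n$-valued function
\begin{equation}\label{eq:A}
 A_\chi=\big(\Gamma(\chi\phi')+i\chi\Pi\big)\psi,\qquad\text{i.e.,}\quad \hat A_\chi(k)=i\,\widehat{\chi J_\pm}(k)\psi\ \text{ for }\pm k>0 .
\end{equation}
It is a local substitute for the annihilation part of the field. The next lemma is the usual sum-of-squares argument for free fields \cite{FE98}.

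\begin{lem}\label{lem:sos}
The map $\psi\mapsto A_\chi$ is bounded from $Q(H_0)$ to $L^2(\R;\cH^n)$, and
\begin{equation}\label{eq:sos}
 \int_{\pm k>0}\|\hat A_\chi(k)\|^2\frac{dk}{2\pi}=2\ev{K_\pm(\chi^2)}+\gamma(\chi),\qquad 0\le\gamma(\chi)\le\frac n{2\pi}\|\chi'\|_2^2 .
\end{equation}
If $\chi$ is supported in an interval shorter than $L$, then
\begin{equation}\label{eq:neg}
 \|\chi J_\pm\psi\|^2_{H^{-3/2}(\R)}\le C\big(\|A_\chi\|^2+\|\chi\|_2^2\big).
\end{equation}
\end{lem}

\begin{proof}
The normal-ordered part of $\widehat{\chi J_+}(k)^*\widehat{\chi J_+}(k)$ is even in $k$. By Plancherel's theorem it contributes $2K_+(\chi^2)$, and by the Cauchy-Schwarz inequality the integral in \eqref{eq:sos} is bounded by a multiple of $\ev{H_0}+\gamma(\chi)$. Here the contraction is
\[
 \gamma(\chi)=n\int_0^\infty\frac{dk}{2\pi}\sum_{q>0}\frac{2q}L|\hat\chi(k+q)|^2 ,
\]
and its bound follows from $\sum_{0<q<p}2q/L\le p^2/\pi$. The case of $J_-$ is the same. Finally, the commutation relations give $\|\widehat{\chi J_\pm}(\mp k)\psi\|^2=\|\hat A_\chi(\pm k)\|^2+2nk\|\chi\|_2^2$ for $k>0$, which implies \eqref{eq:neg}.
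\end{proof}

\subsection{Exponential interactions}

Fix an even smooth $\theta\ge0$ with support in $[-1,1]$ and integral one. Write $\theta_\ep=\ep^{-1}\theta(\cdot/\ep)$ and $\phi_\ep=\theta_\ep*\phi$.

\begin{defn}\label{def:model}
An \emph{exponential model} is specified by $m,L>0$ and finitely many numbers $\mu_j>0$ and vectors $\alpha_j\in\R^n$. We require that $0$ lies in the interior of the convex hull of the $\alpha_j$, and that
\[
 0<a_j:=|\alpha_j|^2/4\pi<2 .
\]
Its cutoff Hamiltonian is the form sum $H_\ep=H_0+\int_\T V_\ep(x)\,dx$, where
\[
 V_\ep=\sum_jV_{j,\ep},\qquad V_{j,\ep}(x)=\mu_jm^2(m\ep)^{a_j}e^{\alpha_j\cdot\phi_\ep(x)} .
\]
\end{defn}

We write $\nabla V_\ep=\sum_j\alpha_jV_{j,\ep}$. Measuring lengths in units of $r$ replaces $(m,L,\ep)$ by $(mr,L/r,\ep/r)$ and multiplies energy densities by $r^2$.

\section{The stress-energy tensor and the QEI}\label{sec:set}

The following facts are proved in Appendix~\ref{app}. For the sinh-Gordon model, the Hamiltonian and the Euclidean correlation functions of exponentials were constructed by Guillarmou, Gunaratnam and Vargas \cite{GGV24}. Exponential interactions with a mass term go back to \cite{AH74}.

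\begin{prop}\label{prop:constr}
In every exponential model the following holds.
\begin{enumerate}
\item[(a)] As $\ep\to0$, $H_\ep$ converges in norm resolvent sense to an operator $H\ge0$ with compact resolvent.
\end{enumerate}
Let $\cD$ be the linear span of the eigenvectors of $H$. For a unit vector $\psi\in\cD$, choose $E\notin\operatorname{spec}H$ with $\psi=1_{H\le E}\psi$, and let $\psi_\ep$ be the normalization of $1_{H_\ep\le E}\psi$. Operators acting on $\psi_\ep$ are evolved in time with $H_\ep$, and those acting on $\psi$ with $H$.
\begin{enumerate}
\item[(b)] The limits $V_j(x)=\lim_{\ep\to0}V_{j,\ep}(x)$ exist as quadratic forms on $\cD$. Pointwise and boundedly in $(t,x)$,
\[
 e^{-itH_\ep}\psi_\ep\to e^{-itH}\psi\ \text{ in }Q(H_0+c^2),\qquad \ev{\psi_\ep,V_{j,\ep}(t,x)\psi_\ep}\to\ev{\psi,V_j(t,x)\psi}.
\]
Moreover $\|V_{j,\ep}(t,x)\psi_\ep\|=O(\ep^{-a_j})$ uniformly in $(t,x)$.
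\item[(c)] On $\psi_\ep$ one has $\partial_t\phi=\Pi$ and $\partial_t\Pi=\phi''-\theta_\ep*\nabla V_\ep$.
\item[(d)] For the dynamics of $H$, the commutator of $\phi$ vanishes on $\cD\times\cD$ at spacelike separation.
\item[(e)] With $V=\sum_jV_j$, the forms
\begin{equation}\label{eq:T}
 T^{00}=K+V,\qquad T^{01}=T^{10}=K_+-K_-,\qquad T^{11}=K-\sum_j(1+a_j)V_j
\end{equation}
satisfy $\partial_\mu T^{\mu\nu}=0$ and $\int_\T T^{00}dx=H$ on $\cD\times\cD$.
\end{enumerate}
\end{prop}

Thus \eqref{eq:T} is the canonical stress-energy tensor, and the terms $a_jV_j$ are its trace anomaly. The space $\cD$ is spanned by joint eigenvectors of $H$ and $P$. Hence $\ev{T^{\mu\nu}(t,x)}$ is a finite sum of plane waves, and can be restricted to curves.

We consider worldlines $x=X(t)$ with
\begin{equation}\label{eq:X}
 X\in C^2(\R),\qquad |X'|\le v<1,\qquad |X''|\le\mathsf a .
\end{equation}
Evaluating at $(t,X(t))$, put
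\begin{equation}\label{eq:EP}
 \mathsf E=T^{00}-2X'T^{01}+X'^2T^{11},\qquad \mathsf P=X'^2T^{00}-2X'T^{01}+T^{11}.
\end{equation}
Up to the factor $1-X'^2$, these are the energy density and the pressure in the observer's rest frame.

\begin{thm}[QEI for exponential models]\label{thm:main}
Consider an exponential model and a worldline as in \eqref{eq:X}. For all $\psi\in\cD$ and all real $g\in H^1(\R)$,
\begin{equation}\label{eq:main}
 \int dt\,g(t)^2\ev{\psi,\mathsf E(t)\psi}\ \ge\ -C\|\psi\|^2\int dt\,\Big(g'(t)^2+(m^2+L^{-2}+\mathsf a^2)\,g(t)^2\Big).
\end{equation}
The same holds with $\mathsf P$ in place of $\mathsf E$. The constant $C$ depends only on $v$, $\theta$ and the $\alpha_j,\mu_j$.
\end{thm}

For constant $X$ this is \eqref{eq:intro}. Before the proof, which occupies the next two sections, we make three comments.

\begin{rem}
One may subtract the vacuum energy density $e_0=L^{-1}\inf\operatorname{spec}H$, replacing $T^{\mu\nu}$ by $T^{\mu\nu}-e_0g^{\mu\nu}$. This only changes $C$. Indeed, take the free ground state of mass $M=(m^2+L^{-2})^{1/2}$ as a trial state. In it $\ev{H_0}\le CLM^2$, and each component of $\phi_\ep$ has variance at most $\frac1{2\pi}\log\frac1{M\ep}+C$. Hence $\ev{V_\ep}\le Cm^2$ and $0\le e_0\le CM^2$.
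\end{rem}

\begin{rem}
Since $C$ does not depend on $L$, any limit of the averaged expectation values as $L\to\infty$ satisfies \eqref{eq:main} without the term $L^{-2}$.
\end{rem}

\begin{rem}
The bound on $\mathsf P$ is an effect of the interaction. For the free field of mass $m$, the coherent state with classical field $\lambda\cos mt$ has $\ev{T^{11}}=-\frac12\lambda^2m^2\cos2mt$. Its average over a short time around $t=0$ tends to $-\infty$ as $\lambda\to\infty$.
\end{rem}

\section{A criterion for QEIs along worldlines}\label{sec:crit}

In this section $T^{\mu\nu}$ is any smooth, bounded, real, symmetric and conserved tensor field on $\R^2$. With $E_\pm=\frac12(T^{00}\pm T^{01})$ and $\Theta=T^{00}-T^{11}$, conservation reads
\begin{equation}\label{eq:cons}
 (\partial_t\pm\partial_x)E_\pm=\pm\tfrac12\partial_x\Theta .
\end{equation}

\begin{thm}\label{thm:crit}
Let $c_0,r_0>0$ and $0\le F\in C_c^\infty(\R^2)$. Suppose that
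\begin{enumerate}
\item[(Q1)] $\Theta\ge0$;
\item[(Q2)] $\int\chi(x)^2E_\pm(t,x)\,dx\ge-c_0\|\chi'\|_2^2$ for all $t$ and all real $\chi\in H^1(\R)$ of compact support;
\item[(Q3)] for each $\eta>0$ there is $C_\eta$ such that for all $z\in\R^2$ and $0<r\le r_0$,
\[
 \int_{|z'-z|_\infty\le r}\Theta(z')\,dz'\le\eta\int F\Big(\frac{z'-z}r\Big)T^{00}(z')\,dz'+C_\eta .
\]
\end{enumerate}
Then for every worldline \eqref{eq:X} and real $g\in H^1(\R)$, with $M=r_0^{-1}+\mathsf a$,
\[
 \int g^2\,\mathsf E\,dt\ \ge\ \int g^2\,\mathsf P\,dt\ \ge\ -C\int(g'^2+M^2g^2)\,dt .
\]
The constant depends only on $v$, $c_0$, $F$ and the function $\eta\mapsto C_\eta$.
\end{thm}

The first inequality follows from $\mathsf E-\mathsf P=(1-X'^2)\Theta$. We prove the second for sampling functions close to one fixed bump, using a multiplier identity of Morawetz type \cite{Mor68}. We then superpose such bumps.

Let $U,V$ be the times at which the two light rays through $(t,x)$ meet the worldline, so that $U-X(U)=t-x$ and $V+X(V)=t+x$. (In this section $V$ is a coordinate.) Set $y=\frac12(V-U)$ and
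\[
 d=\tfrac14\big(1-\tfrac14(U+V)^2\big)_+,\qquad B=(d^2-y^2)_+,\qquad w=dB^2,\qquad f_0(U)=\int w\,dV .
\]
Then $f_0\ge0$ is a fixed $C^1$ function supported in $[-1,1]$.

\begin{lem}\label{lem:bump}
There are $\delta,C>0$, depending only on the data listed in Theorem~\ref{thm:crit}, with the following property. If $r_0\ge1$, $\mathsf a\le\delta$, and $e\in H^1(-1,1)$ satisfies $e(0)=1$ and $\|e'\|_2\le\delta$, then $\int ef_0\,\mathsf P\,dt\ge-C$.
\end{lem}

\begin{proof}
Take $\delta\le\frac12$. The change of coordinates is bi-Lipschitz with bounded second derivatives. Put $\varrho=d-|y|$ and $\mathcal O=\{\varrho>0\}$. On $\mathcal O$ we have $B\asymp d\varrho$ and
\begin{equation}\label{eq:wb}
 w\asymp d^3\varrho^2,\qquad|\nabla(B^3)|\le Cw,\qquad|\nabla w|+|\nabla^2(B^3)|\le Cw/\varrho .
\end{equation}
In particular $\int_{\mathcal O}w\varrho^{-2}dz<\infty$. By (Q2) there is $C_1$ such that $\cW_\pm:=\int wE_\pm\,dz+C_1\ge1$. Let $\cW=\cW_++\cW_-$. Call a function $w_1$ \emph{$\kappa$-dominated} if $|w_1|\le\kappa w$ and $\int(\partial_xw_1)^2w^{-1}dz\le\kappa^2$. Applying (Q2) at fixed times to $\chi^2=2w+w_1/\kappa$ and $\chi^2=2w-w_1/\kappa$, we find for such a function
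\begin{equation}\label{eq:dom}
 \Big|\int w_1E_\pm\,dz\Big|\le C\kappa\cW .
\end{equation}

\emph{Weighted bounds on the trace.} For $z\in\mathcal O$ let $r(z)=\delta_0\varrho(z)$. Here $\delta_0\le1$ is so small that $\varrho$ and $d$ vary by at most $\varrho(z)/2$ on the regions occurring in (Q3) with $r=r(z)$. Integrate (Q3) against $w(z)r(z)^{-2}dz$. The resulting weight of $\Theta$ is at least $w/C$. The resulting weight of $\eta T^{00}$ is at most $Cw$ and has gradient at most $Cw/\varrho$, so it is $C$-dominated. Therefore
\begin{equation}\label{eq:wT}
 \int w\Theta\,dz\le C\eta\cW+CC_\eta .
\end{equation}
Let $e_\pm=(1\mp X')e$. Then $\frac12(1-v)\le e_\pm\le3$ and $\|e_\pm'\|_2\le C\delta$. Test the upper sign of \eqref{eq:cons} with $\xi=B^3\int_{-1}^U|e_+'|$. The derivative $\partial_t+\partial_x=2(1+X'(V))^{-1}\partial_V$ annihilates $U$. Hence $(\partial_t+\partial_x)\xi$ is $C\delta$-dominated by \eqref{eq:wb}, while
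\[
 \partial_x\xi=-\frac{|e_+'(U)|}{1-X'(U)}\,B^3+O(\delta w).
\]
By (Q1), \eqref{eq:dom} and \eqref{eq:wT} with $\eta=1$, it follows that
\begin{equation}\label{eq:eT}
 \int|e_+'(U)|\,B^3\,\Theta\,dz\le C\delta\cW .
\end{equation}

\emph{The flux identity.} Let $\xi_0=\int_V^\infty w\,dV'$ for $V>U$ and $\xi_0=-\int_{-\infty}^Vw\,dV'$ for $V<U$. This function jumps by $f_0(U)$ across the worldline. On a ray $U=\text{const}$ leading away from the worldline, $\varrho$ decreases at rate at least $\frac14$, and $d$ at most doubles before the ray leaves $\mathcal O$. Thus \eqref{eq:wb} gives $|\xi_0|\le CB^3$ and $|\partial_U\xi_0|\le Cw$ off the worldline.

Put $\Phi_\pm=(1\mp X')E_\pm-\Theta/2$ on the worldline. Multiply \eqref{eq:cons} by $\xi=e_+(U)\xi_0$ and integrate by parts on each side. This yields
\[
 \int e_+f_0\,\Phi_+\,dt=\int w_+E_+\,dz+\frac12\int\partial_x\xi\;\Theta\,dz,\qquad w_+=\frac{2e_+(U)\,w}{1+X'(V)},
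\]
where the derivative is taken off the worldline. The weight $w_+$ is $C$-dominated, and $w_+\ge2\kappa_0w$ with $\kappa_0=(1-v)/4$. By (Q2) for $\chi^2=w_+-\kappa_0w$, the first term on the right is at least $\kappa_0\cW_+-C$. The second is controlled by \eqref{eq:wT} and \eqref{eq:eT}, because $|\partial_x\xi|\le Cw+C|e_+'(U)|B^3$.

Reflection in $x$ exchanges $U$ and $V$ and gives the corresponding estimate for $\Phi_-$, with the same $f_0$. Since $e\,\mathsf P=e_+\Phi_++e_-\Phi_-$, we obtain
\[
 \int ef_0\,\mathsf P\,dt\ge(\kappa_0-C\eta-C\delta)\,\cW-C-CC_\eta .
\]
Choose $\eta$ and $\delta$ so that the bracket is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
As $\mathsf P$ is bounded, we may replace $g$ by $|g|$ and approximate in $H^1$. So assume that $g$ is smooth, strictly positive, and proportional to $e^{-|t|}$ near $\pm\infty$. Put $q=(g'/g)^2+M^2$.

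As a local time scale we use the diagonal $\lambda$ of the Green function of $-\partial_t^2+q$; compare \cite{DH87}. Explicitly, let $\beta_\pm$ solve $\pm\beta_\pm'=q-\beta_\pm^2$ with $\beta_\pm=\sqrt q$ near $\mp\infty$. Both stay in $[M,\sup\sqrt q]$. Then $\lambda=(\beta_++\beta_-)^{-1}$ satisfies $\lambda'=(\beta_+-\beta_-)\lambda$, and hence
\begin{equation}\label{eq:lam}
 \lambda\le\frac1{2M},\qquad|\lambda'|\le1,\qquad4\lambda^2q=2\lambda\lambda''+1-\lambda'^2 .
\end{equation}
Multiplying the last identity by $g^2/4\lambda^2$ and integrating by parts gives
\begin{equation}\label{eq:hardy}
 \int\frac{g^2}{4\lambda^2}=\int g^2q+\int\Big(\frac{gg'\lambda'}\lambda-\frac{g^2\lambda'^2}{4\lambda^2}\Big)\le\int(2g'^2+M^2g^2).
\end{equation}
Dividing it instead by $4\lambda$ and integrating over $|t-s|\le\lambda(s)/2$ gives
\begin{equation}\label{eq:locq}
 \lambda(s)\int_{|t-s|\le\lambda(s)/2}q\,dt\le3 .
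\end{equation}

Let $\ell=\delta_1\lambda$ with $\delta_1$ small, and $Z(t)=\int f_0\big(\frac{t-s}{\ell(s)}\big)\frac{ds}{\ell(s)}$. Substitute $\sigma=(t-s)/\ell(s)$, for which $|ds|=\ell\,|d\sigma|/(1+\sigma\ell')$. Using $\int f_0'=0$, we find $Z=(1+O(\delta_1))\int f_0$ and $|Z'|\le C\delta_1/\ell$. Now
\[
 g(t)^2=\int\frac{g(s)^2}{Z(s)\ell(s)}\,(e_sf_0)\Big(\frac{t-s}{\ell(s)}\Big)\,ds,\qquad e_s(\sigma)=\frac{(g^2/Z)(s+\ell(s)\sigma)}{(g^2/Z)(s)} .
\]
By \eqref{eq:locq}, $\|e_s'\|_2^2\le C\delta_1$. The hypotheses of the theorem are invariant under translations, and under $T\mapsto\ell^2T(\ell\,\cdot)$ with $r_0\mapsto r_0/\ell$. For small $\delta_1$, Lemma~\ref{lem:bump} therefore applies to each bump, whose integral against $\mathsf P$ is then at least $-C/\ell(s)$. Thus $\int g^2\mathsf P\ge-C\int g^2\ell^{-2}$, and \eqref{eq:hardy} completes the proof.
\end{proof}

\section{A bound on the trace of the stress-energy tensor}\label{sec:trace}

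\begin{thm}\label{thm:trace}
In an exponential model, $\ev{T^{\mu\nu}}$ satisfies \textup{(Q3)} with $r_0=\min(1/m,L/16)$ for every unit vector $\psi\in\cD$. The function $F$ is fixed, and $C_\eta$ depends only on $\eta$, $\theta$ and the $\alpha_j,\mu_j$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:trace}]
By \eqref{eq:T}, $\Theta=\sum_j(2+a_j)V_j\ge0$ and $E_\pm=K_\pm+V/2\ge K_\pm$. So (Q1) holds, and (Q2) holds with $c_0=n/4\pi$ by \eqref{eq:sos} and approximation. Apply Theorem~\ref{thm:crit}.
\end{proof}

By translation and scaling, it suffices to prove Theorem~\ref{thm:trace} for $z=0$, $r=1$, $m\le1$ and $L\ge16$. In the rest of this section, constants are independent of $m$, $L$, $\ep$ and the state. Terms written $o(1)$ vanish as $\ep\to0$ with everything else fixed.

Fix smooth cutoffs with values in $[0,1]$. The function $G(t,x)$ equals $1$ on $[-1,1]^2$ and is supported in $(-2,2)^2$. The function $\chi(x)$ equals $1$ on $[-4,4]$ and is supported in $(-5,5)$, and $\chi_1(x)$ equals $1$ on $[-5,5]$ and is supported in $(-6,6)$. For real $f\in C_c^\infty(-5,5)$,
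\begin{equation}\label{eq:mono}
 \|A_f\|^2\le C_f\big(1+\|A_{\chi_1}\|^2\big).
\end{equation}
This follows from \eqref{eq:sos}, applied to $f$, to $\chi_1$ and to $(\kappa^2\chi_1^2-f^2)^{1/2}$ with $\kappa>\sup|f|$.

We will bound the Wick product ${:}\phi\cdot\nabla V{:}$ from both sides. With $s_\ep=\log(1/\ep)$, its cutoff version is $\sum_j(\alpha_j\cdot\phi_\ep-2a_js_\ep)V_{j,\ep}$.

\subsection{The lower bound}

The Wick subtraction destroys the classical inequality $\phi\cdot\nabla V\ge RV-C_R$. We restore it at the cost of some kinetic energy by following the field through the scales. The method is an operator counterpart of the stochastic control approach to Euclidean fields \cite{BG20}. Related probabilistic estimates concern the left tail of derivative multiplicative chaos \cite{LRV22,CHM25}. The next lemma does not use Proposition~\ref{prop:constr}.

\begin{lem}\label{lem:lower}
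Fix $j$, omit it from $\alpha_j,a_j,\mu_j$, and put $\Lambda_j=-\log(\mu m^{2+a})$. Let $\ep\le1$, let $\psi\in Q(H_\ep)$ be a unit vector, and let $0\le f\le1$ be supported in $[-2,2]$. Then
\begin{equation}\label{eq:lowa}
 \int f\ev{(\alpha\cdot\phi_1-\Lambda_j)_+^2}\le C\Big(\int f\ev{V_{j,\ep}}+\|A_\chi\|^2+1\Big).
\end{equation}
For every $R\ge0$ and all $\ep\le\ep_R$, with $C$ independent of $R$,
\begin{equation}\label{eq:lowb}
 \int f\ev{(\alpha\cdot\phi_\ep-2as_\ep)V_{j,\ep}}\ge(\Lambda_j+R)\int f\ev{V_{j,\ep}}-C\|A_\chi\|^2-C_R .
\end{equation}
\end{lem}

\begin{proof}
By Jensen's inequality, $\psi\in Q(H_0+c^2)$. Put $\tau=e^{-s}$ and $Y_s(x)=\alpha\cdot\phi_\tau(x)-as-\Lambda_j$, so that $V_{j,\tau}=e^{Y_s}$.

\emph{Evolution in the scale.} We have $\partial_s\theta_\tau=\partial_y(y\theta_\tau)$. The real function $v_\tau=-\Gamma(y\theta_\tau)$ has Fourier transform $-\tau\operatorname{sgn}(k)\hat\theta'(\tau k)$. Hence $\|\hat v_\tau\|_\infty\le C\tau$ and $\int v_\tau\theta_\tau=1/2\pi$. For $|x|\le2$ and $s\ge0$, \eqref{eq:A} gives
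\[
 \mathfrak b_s(x):=\int v_\tau(y-x)A_\chi(y)\,dy=\big(\partial_s\phi_\tau(x)+i\Pi(\chi\,v_\tau(\cdot-x))\big)\psi ,
\]
and $\|\mathfrak b_s\|_{L^2}\le Ce^{-s}\|A_\chi\|$. Let $U(s,Y)$ be real and smooth with $U''$ bounded, where primes denote $\partial_Y$. By \eqref{eq:ccr},
\[
 \frac d{ds}\ev{U(s,Y_s)}=\ev{\cL U}+\re\ev{U'\psi,\alpha\cdot\mathfrak b_s},\qquad\cL=\partial_s+a\partial_Y^2-a\partial_Y .
\]
Fix $a<b<b'<2$, and suppose that
\begin{equation}\label{eq:sub}
 \cL U\ge\delta e^{-b's}U'^2-C_01_{s\le s_0}.
\end{equation}
The last term in the evolution equation is at least $-\delta e^{-b's}\ev{U'^2}-C\delta^{-1}e^{b's}\|\mathfrak b_s(x)\|^2$. Since $b'<2$, integration yields
\begin{equation}\label{eq:flow}
 \int f\ev{U(s_\ep,Y_{s_\ep})}\ge\int f\ev{U(0,Y_0)}-C\delta^{-1}\|A_\chi\|^2-4C_0s_0 .
\end{equation}

\emph{A truncated exponential.} Choose $0<\sigma\le1$ with $\kappa:=b-a(1+\sigma)>0$. Put
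\[
 y=Y-bs,\qquad\varrho=\frac1{1+e^{\sigma y}},\qquad w(y)=e^y\varrho^{1/\sigma}=(1-\varrho)^{1/\sigma},\qquad W=e^{bs}w(y).
\]
For any function $u$ we have $\cL(e^{bs}u(y))=e^{bs}(au''-(a+b)u'+bu)$. Using $w'=\varrho w$, $\varrho'=-\sigma\varrho(1-\varrho)$ and $w\le1-\varrho$, we get
\begin{equation}\label{eq:W}
 \cL W=W(1-\varrho)\big(b-a(1+\sigma)\varrho\big)\ge\kappa W(1-\varrho)\ge\kappa e^{-bs}W^2 .
\end{equation}

\emph{Proof of \eqref{eq:lowa}.} Let $q\ge0$ be smooth, with $q=0$ for $y\le0$ and $q=y^2$ for $y\ge1$. For large $y$ one has $aq''-(a+b)q'+bq\ge q'^2$. On any compact interval, $w(1-\varrho)$ is bounded below by a positive constant. So for small $\delta_1>0$, the function $U=e^{bs}(w+\delta_1q)(y)$ satisfies \eqref{eq:sub} with $C_0=0$ and some $\delta>0$. Also $U\le Ce^Y$ and $U(0,Y)\ge\delta_1(Y_+^2-1)$. Now apply \eqref{eq:flow}.

\emph{Proof of \eqref{eq:lowb}.} Put $\nu=\sigma(b-a)/2$, $l=Y-as-R-e^{-\nu s}$ and $U=lW$. Then
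\[
 U'=W(1+l\varrho),\qquad\cL U=l\,\cL W-2aW(1-\varrho)+\nu e^{-\nu s}W .
\]
If $l\ge0$, then $l\le y+(b-a)s$ implies $l\varrho\le C(1+s)$, and the square of this factor is absorbed by $e^{-(b'-b)s}$. Writing $l_\pm$ for the positive and negative parts, \eqref{eq:W} gives
\begin{equation}\label{eq:Usub}
 \cL U-e^{-b's}U'^2\ge W\Big((1-\varrho)\big(\kappa l_+-C(1+l_-^2)\big)+\nu e^{-\nu s}\Big).
\end{equation}
This is nonnegative for $l\ge l_0:=C/\kappa$. For $l\le l_0$, the bound $1-\varrho\le e^{\sigma y}\le e^{\sigma(l+R+1)}e^{-2\nu s}$ gives
\begin{equation}\label{eq:small}
 (1-\varrho)(1+l_-^2)\le C_Re^{-2\nu s}.
\end{equation}
Hence \eqref{eq:Usub} is nonnegative for all $s\ge s_0(R)$. For $s\le s_0$ and $l\le l_0$ it is at least $-C_R$, because $W\le e^Y\le C_R$ there. Thus \eqref{eq:sub} holds with $\delta=1$.

At the initial scale, $U(0,Y)\ge-e^R$. For $s$ large depending on $R$, we claim that $U\le(Y-as-R)e^Y$. If $l\ge0$ this follows from $W\le e^Y$. If $l<0$, then by \eqref{eq:small},
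\[
 U=le^Y+l_-(1-\varrho^{1/\sigma})e^Y\le\big(l+\sigma^{-1}l_-(1-\varrho)\big)e^Y\le(l+e^{-\nu s})e^Y .
\]
Inserting both bounds into \eqref{eq:flow} proves \eqref{eq:lowb}.
\end{proof}

\subsection{A sum rule from locality}

Fix a smooth even function $h>0$ with $h(k)=1/|k|$ for $|k|\ge1$, and let $\Omega=\{(p,k):|p|\ge2\omega(k)\}$. In the upper bound on the virial, the local energy does not directly control energy-momentum transfers in $\Omega$. Locality shows that their total contribution has the right sign, up to a controlled error.

\begin{lem}\label{lem:sum}
Let $\rho\ge0$ be continuous and polynomially bounded on $\R^2$, and rapidly decreasing on $\{p\le0\}$. Suppose that the Fourier transform of $\rho(p,k)-\rho(-p,-k)$ is supported in $\{|x|\le|t|\}$. Then
\[
 \int_\Omega\frac{h(k)}p\,\rho\,dp\,dk\ \ge\ -C\int\frac{\rho}{\omega(p+|k|)^2}\,dp\,dk .
\]
\end{lem}

\begin{proof}
The left side is well defined in $(-\infty,\infty]$, and we may assume that both integrals are finite. For an even Schwartz function $u$ and $\frac12\le\kappa\le1$, let
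\[
 q_\kappa[u]=\frac{u(k)-\frac12u(k+\kappa p)-\frac12u(k-\kappa p)}p=\int\frac{dx}{2\pi}\,\hat u(x)e^{ikx}\int_0^{\kappa|x|}\sin(pt)\,dt .
\]
This function is odd under $(p,k)\mapsto(-p,-k)$. Its Fourier transform is supported where $|t|\le\kappa|x|$ and $x\in\supp\hat u$. Let $\bar q[u]$ be its average over $\kappa\in[1-2\delta,1-\delta]$, with $0<\delta\le\frac14$. We claim that
\begin{equation}\label{eq:sumrule}
 \int\bar q[u]\,\rho=0 .
\end{equation}

Let $\zeta\in C_c^\infty(\R;[0,1])$ be even and equal to $1$ near $0$. For $\lambda\ge1$, define $u_\lambda$ by $\hat u_\lambda(x)=\hat u(x)\zeta(\lambda x)$. Then $\|u_\lambda\|_1\le C_u$ and $|u_\lambda^{(i)}(k)|\le C_u(\lambda+|k|)^{-1-i}$ for $i\le2$. For $|p|\le\frac12(\lambda+|k|)$ use Taylor's formula. Otherwise use that the average of $|u_\lambda(k\pm\kappa p)|$ is at most $\|u_\lambda\|_1/(\delta|p|)$. This gives
\[
 |\bar q[u_\lambda]|\le C_{u,\delta}\Big(\frac1{(\lambda+|p|+|k|)^2}+\frac{1_\Omega}{|p|(\lambda+|k|)}\Big).
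\]
The same bound with $\lambda=1$ holds for $\bar q[u]$. The right side is integrable against $\rho$, and its integral tends to $0$ as $\lambda\to\infty$.

The Fourier transform of $\bar q[u-u_\lambda]$ is supported at positive distance from $\{|x|\le|t|\}$. Multiply $\bar q[u-u_\lambda]$ by even Schwartz functions which tend boundedly to $1$ and whose Fourier supports shrink to the origin. The hypothesis then yields $\int\bar q[u-u_\lambda]\rho=0$. This proves \eqref{eq:sumrule}.

Now take $u(k)=h(k)\zeta(\delta k)$, so that $0\le u\le h$ and $|u''|\le C\omega^{-3}$ uniformly in $\delta$. For $|p|\le\frac12\omega(k)$, Taylor's formula gives $|\bar q[u]|\le C\omega(k)^{-2}$. For $p\ge\frac12\omega(k)$ we have $\bar q[u]\le h/p$. Hence on $\{p>0\}$,
\begin{equation}\label{eq:qb}
 \bar q[u]\le1_\Omega\frac hp+\frac C{\omega(p+|k|)^2}.
\end{equation}
On $\{p<0\}$ the functions $\bar q[u]$ are uniformly bounded and tend to $q_1[h]$ as $\delta\to0$. This limit also obeys \eqref{eq:qb}. Indeed, for $p\le-\frac12\omega(k)$ we have $h/p\le1_\Omega h/p$ and
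\[
 \frac{h(k+p)+h(k-p)}{2|p|}\le\frac C{|p|\,\omega(p+|k|)}\le\frac{3C}{\omega(p+|k|)^2}.
\]
Insert \eqref{eq:qb} into the part $p>0$ of \eqref{eq:sumrule}. Then let $\delta\to0$ in the part $p<0$, where $\rho$ is integrable.
\end{proof}

\subsection{The upper bound}

Let $\psi\in\cD$ be a unit vector. We work in the state $\psi_\ep$, and define $A_f(t)$ by \eqref{eq:A} with the time-evolved fields. Put
\begin{gather*}
 \cE_\ep=\int_{-2}^2\big(1+\|A_{\chi_1}(t)\|^2\big)dt,\qquad\cV_\ep=\int G^2\ev{V_\ep}\,dz,\qquad\cF_\ep=\int G^2\ev{|\phi_1|^2}\,dz,\\
 \mathcal I_\ep=\sum_j\int G^2\ev{(\alpha_j\cdot\phi_\ep-2a_js_\ep)V_{j,\ep}}\,dz .
\end{gather*}
By Proposition~\ref{prop:constr}(b), $\cE_\ep$ and $\cV_\ep$ converge to the corresponding quantities $\cE$ and $\cV$ in the state $\psi$.

\begin{lem}[Local virial estimate]\label{lem:upper}
One has $\mathcal I_\ep\le C\big(\cE_\ep+\cV_\ep+\sqrt{\cE_\ep\cF_\ep}\big)+o(1)$.
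\end{lem}

\begin{proof}
Write $A=A_\chi$, $N=(\theta_\ep*\nabla V_\ep)\psi_\ep$ and $h=h(D)$. Let $(\cdot,\cdot)$ be the real part of the scalar product of $L^2(\R^2;\cH^n)$. Proposition~\ref{prop:constr}(c) gives $(\partial_t\pm\partial_x)J_\pm\psi_\ep=-N$, and hence
\begin{equation}\label{eq:eom}
 (i\partial_t-|D|)A=\chi N-\Gamma A_{\chi'} .
\end{equation}
With \eqref{eq:mono}, integration by parts shows that for $Z$ supported in $|t|\le2$,
\begin{equation}\label{eq:dual}
 |(Z,\chi N)|\le C\|Z\|_{H^1(\R^2)}\sqrt{\cE_\ep}.
\end{equation}

\emph{Step 1: the virial in terms of $A$.} We have $h\Gamma(\chi\phi')=h|D|(\chi\phi)-h\Gamma(\chi'\phi)$. The kernel of $1-h|D|$ is smooth, and that of $h\Gamma$ is smooth off the diagonal. So for $|x|<4$,
\[
 h\Gamma(\chi\phi')(x)=\phi(x)-\phi(r_x),
\]
where $r_x(y)$ is real, smooth in both variables, and supported in $y\in\supp\chi$. Testing on constants gives $\int r_x=1$. Hence
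\[
 A^\flat:=hA+\phi(r_x)\psi_\ep=\big(\phi+ih(\chi\Pi)\big)\psi_\ep\qquad(|x|<4).
\]
The first expression shows that $A^\flat(t)$ stays bounded in $H^1(-3,3)$ as $\ep\to0$. Since $\theta$ is even, $\theta_\ep*(G^2A^\flat)-G^2\,\theta_\ep*A^\flat$ is then $O(\ep^2)$ in $L^2$. On the other hand $\|\nabla V_\ep\psi_\ep\|=o(\ep^{-2})$, because $a_j<2$. Therefore
\[
 (G^2A^\flat,N)=(G^2\,\theta_\ep*A^\flat,\nabla V_\ep\psi_\ep)+o(1).
\]
Evaluate the part containing $\Pi$ by \eqref{eq:ccr}, using $\int\theta_\ep\,h\theta_\ep=s_\ep/\pi+O(1)$. As $|\alpha_j|^2/2\pi=2a_j$, we obtain
\begin{equation}\label{eq:step1}
 \mathcal I_\ep\le(G^2\phi(r_x)\psi_\ep,\chi N)+(G^2hA,\chi N)+C\cV_\ep+o(1).
\end{equation}

\emph{Step 2: the smooth part.} Consider $\partial_t\phi(r_x)$, $\partial_x\phi(r_x)$ and $\phi(r_x)-\phi_1(x)$ for $|x|\le2$. Each is a smearing of $\Pi$ or $\phi'$ with a smooth function supported in $[-5,5]$. By \eqref{eq:neg}, it follows that $\|G^2\phi(r_x)\psi_\ep\|_{H^1}^2\le C(\cE_\ep+\cF_\ep)$. By \eqref{eq:dual}, the first term in \eqref{eq:step1} is at most $C(\cE_\ep+\sqrt{\cE_\ep\cF_\ep})$.

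\emph{Step 3: commutator terms.} Decompose
\[
 G^2h=GhG+M_a+M_s,\qquad M_a=\tfrac12[G^2,h],\qquad M_s=\tfrac12[G,[G,h]] .
\]
Here $M_a$ and $M_s$ are pseudodifferential operators in $x$ of orders $-2$ and $-3$. They depend smoothly on $t$ and vanish for $|t|\ge2$.

Since $iM_a$ is self-adjoint, integration by parts gives $(M_aA,i\partial_tA)=\frac12(A,i(\partial_tM_a)A)$. Also $|D|M_a$ is bounded. Thus \eqref{eq:eom} implies $|(M_aA,\chi N)|\le C\cE_\ep$.

Next, $M_sA=Z+iM_s(\chi\Pi)\psi_\ep$ with $Z=M_s\Gamma(\chi\phi')\psi_\ep$. By \eqref{eq:neg}, \eqref{eq:mono} and $\partial_t(\chi\phi')=(\chi\Pi)'-\chi'\Pi$, we have $\|Z\|_{H^1}^2\le C\cE_\ep$. So $|(Z,\chi N)|\le C\cE_\ep$. By \eqref{eq:ccr}, the remaining pairing is an integral of the bounded functions $\ev{V_{j,\ep}}$ against averages of the kernel of $M_s$ within distance $2\ep$ of the diagonal. That kernel is real and continuous and vanishes on the diagonal, so this pairing is $o(1)$.

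\emph{Step 4: the main term.} It remains to bound $(hB,GN)$ from above, where $B=GA$. As $[|D|,G]$ is bounded, \eqref{eq:eom} gives
\[
 -(p+|k|)\tilde B=\widetilde{GN}+\tilde B_1,\qquad\|B\|^2+\|B_1\|^2\le C\cE_\ep .
\]
Put $\rho_\ep=(2\pi)^{-2}\|\widetilde{GN}\|^2$. It follows that
\begin{equation}\label{eq:rho}
 \int\frac{\rho_\ep}{\omega(p+|k|)^2}\le C\cE_\ep .
\end{equation}
Write $(hB,GN)$ as an integral over $(p,k)$. Outside $\Omega$ we eliminate $\widetilde{GN}$, and use that $h\cdot(p+|k|)$ is bounded there. Inside $\Omega$ we eliminate $\tilde B$, and use $h/(p+|k|)=h/p+O(p^{-2})$ and \eqref{eq:rho}. The result is
\begin{equation}\label{eq:mainterm}
 (hB,GN)\le C\cE_\ep-\int_\Omega\frac hp\,\rho_\ep .
\end{equation}

To pass to the limit, note that $N=-\Box\phi\,\psi_\ep$. By Proposition~\ref{prop:constr}(a) and (b), $\rho_\ep$ converges pointwise to the function $\rho$ formed in the same way from $-\Box\phi\,\psi$. By (d), the Fourier transform of $\rho(p,k)-\rho(-p,-k)$ is supported in $\{|x|\le|t|\}$. Periodic images do not contribute, since $L\ge16$.

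The vector $\psi_\ep$ is a sum of a bounded number of joint eigenvectors $\psi'$ of $H_\ep$ and $P$, with eigenvalues $E'$ and $P'$ of modulus at most $E$. Write $\phi(x)=\sum_q\phi^{(q)}e^{iqx}$ at time zero. The vectors $\phi^{(q)}\psi'$ are uniformly bounded and have momentum $P'-q$. Since $H_\ep\ge|P|$, the operator $\lambda=H_\ep-E'$ is at least $|q|-2E$ on this momentum subspace. The contribution of $\psi'$ to $\widetilde{GN}$ is
\[
 \sum_q(\lambda^2-q^2)\,\tilde G(p-\lambda,k-q)\,\phi^{(q)}\psi' .
\]
For $p\le0$ we have $|p-\lambda|+|k-q|\ge|p|+|k|-2E$. Hence, uniformly in $\ep$, $\rho_\ep$ is polynomially bounded and rapidly decreasing on $\{p\le0\}$.

Apply dominated convergence on $\{p<0\}$ and Fatou's lemma on $\{p>0\}$. Then Lemma~\ref{lem:sum}, and Fatou's lemma in \eqref{eq:rho}, give
\[
 \liminf_{\ep\to0}\int_\Omega\frac hp\,\rho_\ep\ge\int_\Omega\frac hp\,\rho\ge-C\cE .
\]
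With \eqref{eq:mainterm} this finishes the proof. The energy bound $E$ was needed only to justify the limits, and does not enter $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\Lambda=\log(1/m)\ge0$, so that $2\Lambda-C\le\Lambda_j\le4\Lambda+C$. Apply Lemma~\ref{lem:lower} at each time with $f=G(t,\cdot)^2$, and use \eqref{eq:mono}. The condition on the convex hull gives $|\phi_1|\le C\max_j(\alpha_j\cdot\phi_1)_+$. Hence
\[
 \cF_\ep\le C(\Lambda^2+\cV_\ep+\cE_\ep),\qquad\mathcal I_\ep\ge(2\Lambda+R-C)\cV_\ep-C\cE_\ep-C_R .
\]
Combine these with Lemma~\ref{lem:upper} and let $\ep\to0$:
\[
 (2\Lambda+R-C)\,\cV\le C\cE+C\Lambda\sqrt\cE+C_R .
\]
For $R\ge2C$ we conclude that $\cV\le2C\cE/R+C\sqrt\cE+C_R$, uniformly in $\Lambda$. Since $R$ is arbitrary, $\cV\le\eta\cE+C_\eta$ for every $\eta>0$.

Finally, $\int_{[-1,1]^2}\ev\Theta\le4\cV$. Take $F(t,x)=\chi(t)\chi_1(x)^2$. Then \eqref{eq:sos} and $V\ge0$ give $\cE\le2\int F\ev{T^{00}}+C$, and (Q3) follows.
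\end{proof}

\section{QEIs in examples}\label{sec:ex}

We compare the range of Theorem~\ref{thm:main} with the S-matrix parameters used in \cite{BCM23}. The relations between couplings and S-matrices are the standard ones of the physics literature, and serve only as orientation.

\subsection{Sinh-Gordon model}

Here $n=1$ and the potential is $m^2\beta^{-2}\cosh\beta\phi$, so that $\alpha_j=\pm\beta$. The theorem applies for all $0<\beta^2<8\pi$. The associated scattering function is
\[
 S(\zeta)=\frac{\sinh\zeta-i\sin\pi b}{\sinh\zeta+i\sin\pi b},\qquad b=\frac{\beta^2}{8\pi+\beta^2}.
\]
It is invariant under $b\mapsto1-b$. Our range thus reaches every such function with $0<b<1$, except for the self-dual one with $b=\frac12$.

\subsection{Bullough-Dodd model}

This model describes a particle which is a bound state of two copies of itself. Its potential is $\frac{m^2}{6\beta^2}(2e^{\beta\phi}+e^{-2\beta\phi})$. Both exponentials are subcritical for $\beta^2<2\pi$, and the theorem applies there. In terms of $b=\frac{\beta^2}{2\pi}(1+\frac{\beta^2}{4\pi})^{-1}$, this is the range $0<b<\frac23$.

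\subsection{Affine Toda models}

Let $\alpha_1,\dots,\alpha_n$ be $\beta$ times the simple roots of a simple Lie algebra, and let $\alpha_0$ be $-\beta$ times its highest root. These vectors span $\R^n$ and satisfy a linear relation with positive coefficients. So $0$ lies in the interior of their convex hull. If long roots have squared length $2$, the theorem applies for $\beta^2<4\pi$. For $n\ge2$ these models are associated with several particle species, bound states and rapidity-dependent scattering.

\section{Conclusion and outlook}\label{sec:concl}

We have shown that the state-independent worldline QEI of free fields persists in the integrable models with real exponential interaction, throughout the subcritical range and at all energies. The inequality comes from conservation of momentum and from the smallness of the trace at high energy density. Three questions remain open here.

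\paragraph{What is the best constant?}
Our $C$ is not explicit. It would be interesting to know whether the coefficient of $\int g'^2$ for a static observer can be taken to be $n/6\pi$, the optimal value for $n$ massless free fields \cite{Fla97}.

\paragraph{Does the result carry over to the form factor construction?}
Our bound passes to infinite-volume limits. What is missing is the construction of the limiting stress-energy tensor and its identification with a form factor series. For the infinite-volume Euclidean sinh-Gordon measure, see \cite{ABBD26}.

\paragraph{How far does the criterion reach?}
The estimates of Section~\ref{sec:trace} need $a_j<2$, and so miss the self-dual sinh-Gordon point. In the sine-Gordon and $O(n)$ sigma models the trace is not expected to have a sign. There one would need a replacement for (Q1) that controls $\Theta$ on the worldline itself.

\appendix
\section{Removal of the cutoff}\label{app}

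We prove Proposition~\ref{prop:constr}. In this appendix, constants may depend on $m$, $L$ and $E$. The use of the Feynman-Kac formula and of shifted eigenfunctions follows \cite{GGV24}.

\subsection{The Hamiltonian}

Identify the Fock space with $L^2$ of the Gaussian measure with covariance $\mathsf C=(2|D|)^{-1}$ on distributions of mean zero. Then $e^{-sH_0}$ is the Markov semigroup of a process $X_s$. It is the sum of a Brownian zero mode and an Ornstein-Uhlenbeck process with stationary covariance $-\frac1{2\pi}\log|1-e^{-2\pi(|s|+iy)/L}|$ in each component. Let $M_{j,\ep}$ be the random measure $V_{j,\ep}(y)\,ds\,dy$ evaluated on $X_s$. The Feynman-Kac formula reads
\[
 (e^{-tH_\ep}\xi)(\phi)=\EE_\phi\Big[\xi(X_t)\exp\Big(-\sum_jM_{j,\ep}([0,t]\times\T)\Big)\Big].
\]

We use the following result \cite[Theorem~1.1]{Ber17}. Let $Y$ be a centred Gaussian field on a bounded planar domain, with covariance $-\log|z-z'|$ plus a function continuous up to the boundary. Let $Y_\ep$ be its mollification at scale $\ep$ by a probability measure on the unit disc whose logarithmic potential is locally bounded. Then for $0<\gamma<2$, the measures $\exp(\gamma Y_\ep-\frac{\gamma^2}2\EE Y_\ep^2)\,dz$ converge weakly in probability, and their masses on a fixed set converge in $L^1$.

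This applies in charts, with $\gamma_j=\sqrt{2a_j}$ and the measure $\theta(y)dy$ on a segment. So $M_{j,\ep}$ converges in probability to a measure $M_j$. By dominated convergence, $e^{-tH_\ep}$ converges strongly to a self-adjoint contraction semigroup. It is strongly continuous, because $M_j([0,t]\times\T)\to0$ as $t\to0$. Its generator defines $H$.

Summing \eqref{eq:lowa} over $j$ and over a cover of $\T$ by small intervals gives
\begin{equation}\label{eq:conf}
 H_0+c^2\le C(H_\ep+1)
\end{equation}
for small $\ep$. The left side has compact resolvent. The self-adjoint operators $(H_\ep+1)^{-1}$ are therefore collectively compact, and their strong convergence implies norm convergence. This proves (a).

For an eigenvector $\psi'$ of $H_\ep$ with eigenvalue $E'\le E$ and a bounded Lipschitz function $f(c)$, one has
\[
 \ev{e^f\psi',H_\ep e^f\psi'}=\ev{e^f\psi',(E'+|\nabla f|^2/2L)\,e^f\psi'}.
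\]
Take for $f$ truncations of $\kappa|c|$ and use \eqref{eq:conf}. This shows that $\|e^{\kappa|c|}1_{H_\ep\le E}\|\le C_\kappa$ for every $\kappa$. We call the norms $\|e^{\kappa|c|}\cdot\|$ weighted norms.

From now on, $\psi_\ep$ is any family of unit vectors in the range of $1_{H_\ep\le E}$ that converges to some $\psi$. This includes the time translates in (b). All bounds below are uniform over such vectors and over $x$. We have $\psi_\ep=e^{-H_\ep}\xi_\ep$, where $\xi_\ep$ converges in all weighted norms.

\subsection{The potential}

For smooth $u:\T\to\R^n$ of mean zero, let $(S(u)\psi)(\phi)=\psi(\phi+u)$. Starting the process at $\phi+u$ adds $e^{-s|D|}u$ to it. Let $U$ be the harmonic function on $(0,1)\times\T$ with boundary values $u$ at $s=0$ and $0$ at $s=1$. The difference $e^{-s|D|}u-U$ is smooth and vanishes at $s=0$, so the Cameron-Martin theorem removes it:
\begin{equation}\label{eq:shift}
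 S(u)\psi_\ep=\EE_\phi\Big[\xi_\ep(X_1)\,e^{Z(u)-\frac12\EE Z(u)^2}\exp\Big(-\sum_i\int_{[0,1]\times\T}e^{\alpha_i\cdot\theta_\ep*U}dM_{i,\ep}\Big)\Big].
\end{equation}
Here $Z(u)$ is a centred Gaussian variable, linear in $u$ and independent of the starting point. Its variance is at most $C\|e^{-|D|/2}u\|_2^2$. For bounded $\|u\|_1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:shiftb}
 |S(u)\psi_\ep|^2\le C\,e^{-H_0}|\xi_\ep|^2 ,
\end{equation}
so that $S(u)\psi_\ep$ is bounded in all weighted norms.

\begin{lem}\label{lem:shift}
Fix $j$ and $x$, and let $u_\tau=\alpha_j\mathsf C\theta_\tau(\cdot-x)$. Let $u^\circ_\ep$ be smooth functions of mean zero which are uniformly bounded and tend weakly to $0$. Then in all weighted norms, $S(u_\tau)\psi_\ep$ converges as $(\ep,\tau)\to0$, and $\partial_\zeta S(u_\ep+\zeta u^\circ_\ep)\psi_\ep|_{\zeta=0}\to0$ as $\ep\to0$.
\end{lem}

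\begin{proof}
Insert $u=u_\tau+\zeta u^\circ_\ep$ on the right of \eqref{eq:shift}, with $\zeta$ in a small complex disc. By the maximum principle, the integrands have nonnegative real part. The expression is thus analytic in $\zeta$ and obeys \eqref{eq:shiftb}. By dominated convergence and Cauchy's formula, it suffices to show that the integrals converge in probability to limits independent of $\zeta$.

On $\{s>0\}$, $U$ converges locally uniformly to a limit independent of $\zeta$. With $z_0=(0,x)$, we also have
\[
 |e^{\alpha_i\cdot\theta_\ep*U(z)}|\le C(|z-z_0|+\ep)^{-\gamma_i\gamma_j}.
\]
We may drop the zero mode from $M_{i,\ep}$, as it is almost surely bounded. The expected mass of a set is then at most $C$ times its area. So only a neighbourhood of $z_0$ needs attention.

Let $M$ be the mass of the half-disc of radius $r\ge\ep$ about $z_0$. Let $Y$ be the normalized field in direction $\alpha_i$, mollified at scale $r$ and evaluated at $z_0$. Its variance, and its covariance with the $\ep$-mollified field in the half-disc, are $\log(1/r)+O(1)$. For $0<q<1$, H\"older's inequality gives
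\[
 \EE M^q\le\big(\EE\,Me^{-\gamma_i(1-q)Y}\big)^q\big(\EE\,e^{\gamma_iqY}\big)^{1-q}\le Cr^{2q+\gamma_i^2q(1-q)/2}.
\]
Since $2+\gamma_i^2/2>\gamma_i\gamma_j$, the exponent exceeds $q\gamma_i\gamma_j$ for small $q$. Summing over dyadic $r$ shows that the contribution of a small neighbourhood of $z_0$ has small $q$-th moment, uniformly for small $\ep$ and $\tau$.
\end{proof}

\begin{proof}[Proof of (b)]
By the Cameron-Martin theorem,
\begin{equation}\label{eq:CM}
 \ev{\psi',V_{j,\tau}(x)\psi''}=C_{j,\tau}\ev{S(u_\tau)\psi',\,e^{\alpha_j\cdot c}S(u_\tau)\psi''},
\end{equation}
where the numbers $C_{j,\tau}$ converge as $\tau\to0$. So $\ev{\psi_\ep,V_{j,\tau}(x)\psi_\ep}$ is bounded and has a joint limit. The same formula with $2\alpha_j$, together with \eqref{eq:shiftb}, gives $\|V_{j,\tau}(x)\psi_\ep\|\le C\tau^{-a_j}$. We can therefore let $\ep\to0$ first, which identifies the joint limit with $\lim_\tau\ev{\psi,V_{j,\tau}(x)\psi}$.

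Let $\bar v=\int_\T\ev{\psi,V\psi}$. By lower semicontinuity, $\psi\in Q(H_0)$ and
\[
 \ev{\psi,H\psi}=\lim_\ep\ev{\psi_\ep,H_0\psi_\ep}+\bar v\ \ge\ \ev{\psi,H_0\psi}+\bar v=\lim_\tau\ev{\psi,H_\tau\psi}\ \ge\ \ev{\psi,H\psi}.
\]
The last inequality follows from resolvent convergence. So equality holds throughout. Together with the weighted bounds, this gives $\psi_\ep\to\psi$ in $Q(H_0+c^2)$. It also shows that $\int_\T T^{00}=H$.
\end{proof}

\subsection{Field equation, locality and conservation}

\begin{proof}[Proof of (c)]
The operators $W=e^{i\sigma\phi(f)}$ and $W=e^{i\sigma\Pi(f)}$ preserve $Q(H_\ep)$. The difference $W^*H_\ep W-H_\ep$ consists of a linear field, a constant, and integrals of the $V_{j,\ep}(x)$ against smooth functions. By (b) it can be applied to an eigenvector $\psi'$, and the result is differentiable in $\sigma$. Hence $W\psi'$ lies in the domain of $H_\ep$. Differentiating $H_\ep W\psi'$ at $\sigma=0$ gives the commutators that constitute the field equations.
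\end{proof}

\begin{proof}[Proof of (d)]
Choose $\max_ja_j<\kappa<2$, and replace $V_{j,\ep}$ by $V^\flat_{j,\ep}=V_{j,\ep}\exp(-\ep^\kappa V_{j,\ep})$. Under the probability measure tilted by $V_{j,\ep}(z)$, the variable $\log V_{j,\ep}(z)$ is Gaussian with mean $a_js_\ep+O(1)$ and variance $O(s_\ep)$. Thus $\EE(V_{j,\ep}-V^\flat_{j,\ep})\to0$ for fixed initial zero mode. Consequently the modified Hamiltonians also converge to $H$ in strong resolvent sense.

Let $\beta_t$ be their Heisenberg dynamics, and $V^\flat$ the total modified potential. We use the Lieb-Robinson argument of \cite{NRSS09}. Note that $V_{j,\ep}^\flat=\ep^{-\kappa}\Xi(\alpha_j\cdot\phi_\ep+\text{const})$, with the Schwartz function $\Xi(y)=\exp(y-e^y)$.

Fix $t>0$ and $B=e^{i\phi(f_2)}$. Let $W_s$ be the free evolution of $e^{i\phi(f_1)}$ by the time $t-s$. It shifts $\phi$ by a function $u_s$, supported within distance $t-s$ of $\supp f_1$, with $\|u_s\|_1\le(t-s)\|f_1\|_1$. We have
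\[
 \partial_s\beta_s(W_s)=i\beta_s\big(V^\flat(\phi)-V^\flat(\phi+u_s)\big)\,\beta_s(W_s),
\]
with a bounded self-adjoint coefficient. Duhamel's formula and the Fourier representation of $\Xi$ give
\begin{multline*}
 \|[\beta_t(e^{i\phi(f_1)}),B]\|\le\|[W_0,B]\|\\
 +C\ep^{-\kappa}\sum_j\int_0^tds\int dx\,|\theta_\ep*u_s(x)|\int d\sigma\,|\sigma\hat\Xi(\sigma)|\;\|[\beta_s(e^{i\sigma\alpha_j\cdot\phi_\ep(x)}),B]\| .
\end{multline*}
Suppose that the supports of $f_1$ and $f_2$ have distance greater than $t+d$, with $d>0$. Iterate the inequality. Each step widens the light cone by $2\ep$, so the free commutators vanish during the first $l=\lfloor d/2\ep\rfloor$ steps. The left side is therefore at most $C(Ct^2\ep^{-\kappa})^l/(2l)!$. This tends to $0$ because $\kappa<2$. Hence Weyl operators commute at spacelike separation in the limit, and (d) follows by differentiation.
\end{proof}

\begin{proof}[Proof of (e)]
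We work with expectation values in $\psi_\ep$, and write $Y_1\circ Y_2=\re\ev{Y_1\psi_\ep,Y_2\psi_\ep}$. Apply (c) to finite Fourier sums of $J_\pm$ and pass to the limit. This gives
\[
 (\partial_t\pm\partial_x)\ev{K_\pm}=-\tfrac12J_\pm\circ(\theta_\ep*\nabla V_\ep).
\]
For smooth real periodic $f$, put $f_\ep=\theta_\ep*f$ and $d_x(y)=\theta_\ep(y-x)(f(y)-f_\ep(x))$. The function $d_x$ has mean zero, and
\[
 \int f\,J_\pm\circ(\theta_\ep*\nabla V_\ep)=\int dx\,\Big(f_\ep\,(\partial_t\mp\partial_x)\ev{V_\ep}+J_\pm(d_x)\circ\nabla V_\ep(x)\Big).
\]

Normal order $J_\pm(d_x)$ relative to $\nabla V_\ep(x)$. Its annihilation part is a linear combination of the derivatives along the shifts $d_x$ and $\mathsf Cd_x'$. Both are uniformly bounded and tend weakly to $0$, since $d_x=O(1)$, $d_x'=O(1/\ep)$ and the support has length $2\ep$. By \eqref{eq:CM} and Lemma~\ref{lem:shift}, the normal-ordered terms vanish in the limit.

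The contraction is the covariance of $\mp\phi'(d_x)$ with $\phi_\ep(x)$. To leading order $\phi'(d_x)=-f'(x)\,\partial_{s_\ep}\phi_\ep(x)$, and the variance of $\phi_\ep$ grows in $s_\ep$ at the limiting rate $1/2\pi$. So the covariance tends to $\pm f'(x)/4\pi$ in each component, and $J_\pm(d_x)\circ\nabla V_\ep(x)\to\pm f'(x)\sum_ja_j\ev{V_j(x)}$ boundedly. With (b) we obtain
\[
 (\partial_t\pm\partial_x)K_\pm=-\tfrac12(\partial_t\mp\partial_x)V\pm\tfrac12\partial_x\sum_ja_jV_j .
\]
For the tensor \eqref{eq:T}, these are the conservation laws \eqref{eq:cons}.
\end{proof}

\end{document}
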